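\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{Terminal Value BDG Inequalities for Enhanced Martingales\\ and Kendall's Coupling Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two Brownian motions in one filtration can separate and meet again, and by a theorem of Kendall they can do so together with all their L\'evy areas. We show that one more level of iterated integrals can make this impossible. The effect is quantified by BDG inequalities for pairs of enhanced martingales which involve terminal values and hold for every moderate function. As a consequence, Kendall's conjecture on co-adapted couplings of iterated path and time integrals is false in every dimension $d\geq 3$. We also prove that it is true for $d=1$.
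\end{abstract}

\section{Introduction}

Rough path theory recovers the solution of a stochastic differential equation from finitely many iterated integrals of the driving signal. For a continuous local martingale $M$ in $\R^d$, null at $0$, the Stratonovich integrals of order at most $N$ form a process $S_N(M)$ in the free nilpotent group $G^N(\R^d)$, called the \emph{enhanced martingale}. Its size is well understood. Extending work of L\'epingle \cite{L}, Friz and Victoir \cite{FV} proved that
\[
\E F\big(\|S_2(M)\|_{p\text{-var};[0,\tau]}\big)\asymp \E F\big(\br{M}_\tau^{1/2}\big)
\]
for $p>2$ and every moderate function $F$. Extensions to jumps and to martingale transforms are given in \cite{CF,FZ}.

We study the distance between \emph{two} enhanced martingales in the same filtration, and ask how much of it can be seen at a single time. It is remarked in \cite{FV} that a terminal value cannot replace the whole path in a lower BDG bound. A martingale may wander off and come back, and the difference of two Brownian motions does exactly this under a mirror coupling. Do the iterated integrals keep a record of the separation which no adapted strategy can erase?

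In qualitative form this is a known problem about couplings. Two Brownian motions are \emph{co-adapted} if they are Brownian motions for the same filtration. Ben Arous, Cranston and Kendall \cite{BCK} showed that co-adapted planar Brownian motions can be made to meet together with their areas. Kendall and Price \cite{KP} did the same for a real Brownian motion and its iterated time integrals, and Kendall \cite{K} for all the areas in any dimension. In \cite{K} it is conjectured that a successful co-adapted coupling exists for Brownian motion together with \emph{any} finite set of iterated path and time integrals, provided the initial conditions are algebraically compatible. Banerjee and Kendall \cite{BK} pursue this for monomial integrals in the plane. The negative results known to us, such as \cite{BGM,BJ}, limit the efficiency of co-adapted couplings but not their existence.

Our first result is that the conjecture fails in every dimension $d\ge3$. Already
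\[
\Big(B_t,\ \int_0^tB_s\,ds,\ \int_0^tB_s\otimes B_s\,ds\Big)
\]
is a counterexample: two co-adapted copies, started at any two distinct points, almost surely never meet. The reason is that one block of the third level of the space-time lifts is a matrix martingale whose noise cannot be concentrated in the radial direction. This works for general continuous local martingales and gives a two-sided BDG inequality with a terminal value (Theorem \ref{thm:st}).

Secondly, we remove the time integrals. For co-adapted Brownian motions in dimension $d\geq 21$, all finite stopping times $\tau$ and all moderate $F$, we prove
\[
\E F\big(\|S_2(B'-B)\|_{p\text{-var};[0,\tau]}\big)\le C\,\E F\Big(\dist_3\big(S_3(B)_\tau,S_3(B')_\tau\big)\Big),
\]
where $\dist_3$ is the Carnot--Carath\'eodory distance (Theorem \ref{thm:sig}). So three levels of the signature, at one time, determine the whole path among co-adapted Brownian motions. Without adaptedness one uses the full signature, as in \cite{LQ}. By Kendall's theorem, two levels do not suffice in any dimension. We deduce that there is a hypoelliptic diffusion on a compact manifold for which no co-adapted coupling from distinct points ever meets (Corollary \ref{cor:compact}).

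Thirdly, we prove that the conjecture is true for $d=1$ (Theorem \ref{thm:one}). We do not settle $d=2$. If time integrals are excluded, we do not settle $2\le d\le 20$.

\section{Preliminaries}

All processes live on one filtered probability space satisfying the usual conditions. We write $|\cdot|$ for the Euclidean norm of vectors and tensors, and $\|\cdot\|_{\rm op}$, $\|\cdot\|_1$ for the operator and trace norms of matrices. For a vector-valued continuous local martingale $L$ we put $\br{L}=\sum_i\br{L^i}$.

Let $V=\R^d$ with letters $1,\dots,d$, or $V=\R^{1+d}$ with an additional letter $0$ for time. The group $G^N(V)$ lies in the tensor algebra truncated at level $N$, and $g^w$ is the coordinate of $g$ at the word $w$. Its elements satisfy $g^{ab}+g^{ba}=g^ag^b$ for all letters $a,b$. The Carnot--Carath\'eodory distance satisfies
\begin{equation}\label{eq:cc}
\dist_N(g,h)\asymp\max_{1\le|w|\le N}|(g^{-1}h)^w|^{1/|w|}.
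\end{equation}
The lift $S_N(X)$ of a continuous semimartingale $X$ in $V$ solves $dS=S\otimes\circ dX$, $S_0=1$. See \cite{FVb} for these facts.

\begin{lemma}\label{lem:D}
Let $X,X'$ be continuous semimartingales in $V$, null at $0$, let $g,g'\in G^N(V)$, and put $D=(gS_N(X))^{-1}g'S_N(X')$.

(i) For all letters $a,b$ and every word $w$, possibly empty, with $|w|\le N-2$,
\[
dD^a=dX'^a-dX^a,\qquad dD^{awb}=D^{aw}\circ dX'^b-D^{wb}\circ dX^a .
\]

(ii) If $g\ne g'$, then almost surely there is no $t$ such that $D_t=1$ and $X=X'$ on $[0,t]$.
\end{lemma}

\begin{proof}
The Stratonovich chain rule gives $dD=D\otimes\circ dX'-\circ dX\otimes D$, which is (i). Lifts commute with stopping, so $S_N(X)=S_N(X')$ up to the time $\inf\{t:X_t\neq X'_t\}$. Until then $D_t$ is conjugate to $g^{-1}g'\ne1$.
\end{proof}

A function $F:[0,\infty)\to[0,\infty)$ is \emph{moderate} if it is continuous and increasing, vanishes only at $0$, and $\sup_{r>0}F(2r)/F(r)<\infty$. We use the classical BDG inequality together with the main result of \cite{FV}.

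\begin{theorem}[Burkholder--Davis--Gundy, Friz--Victoir]\label{thm:FV}
Let $F$ be moderate, $p>2$, and let $L$ be a continuous local martingale in $\R^n$, null at $0$. For every finite stopping time $\tau$,
\[
\E F\big(\sup_{t\le\tau}|L_t|\big)\asymp\E F\big(\br{L}_\tau^{1/2}\big)\asymp \E F\big(\|S_2(L)\|_{p\text{-var};[0,\tau]}\big),
\]
with constants depending only on $F,p,n$.
\end{theorem}

The passage from a supremum to a terminal value rests on the next definition and lemma. The argument is the familiar one behind the terminal value inequalities for Brownian motion in dimension at least three, cf.\ \cite{Bu}. Put $\varphi_\alpha(r)=r^{-\alpha}$ for $\alpha>0$ and $\varphi_0(r)=-\log r$.

\begin{definition}
Let $\alpha\ge0$. A continuous adapted process $R\geq0$ is \emph{$\alpha$-repelled from zero} if the following holds for every stopping time $\sigma$ and all $0<\varepsilon<\ell$. On $\{\sigma<\infty,\ \varepsilon<R_\sigma<\ell\}$, the process $\varphi_\alpha(R)$, started at $\sigma$ and stopped when $R$ leaves $(\varepsilon,\ell)$, is a supermartingale.
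\end{definition}

\begin{lemma}\label{lem:rep}
Let $R$ be $\alpha$-repelled from zero.

(i) Almost surely, for all $t$, $R_t=0$ implies $R\equiv0$ on $[0,t]$.

(ii) If $\alpha>0$, then for every moderate $F$ and every finite stopping time $\tau$,
\[
\E F\big(\sup_{t\le\tau}R_t\big)\le C(F,\alpha)\,\E F(R_\tau).
\]
\end{lemma}

\begin{proof}
By optional stopping, on $\{\sigma<\infty,\ \varepsilon<R_\sigma<\ell\}$,
\begin{equation}\label{eq:hit}
\P\big(\text{after $\sigma$, $R$ reaches $\varepsilon$ before $\ell$}\mid\mathcal F_\sigma\big)\le
\frac{\varphi_\alpha(R_\sigma)-\varphi_\alpha(\ell)}{\varphi_\alpha(\varepsilon)-\varphi_\alpha(\ell)} .
\end{equation}
For (i), take $\sigma$ to be a rational constant and let $\varepsilon\to0$, then $\ell\to\infty$. We find that $R$ has no zero after a rational time at which it is positive. The claim follows by continuity.

For (ii), let $\lambda>0$, $\sigma=\inf\{t:R_t>\lambda\}$ and $\delta=2^{-1/\alpha}$. Take $\varepsilon=\delta\lambda$ in \eqref{eq:hit} and let $\ell\to\infty$. Since $\{\sigma\le\tau\}\in\mathcal F_\sigma$, this gives $\P(\sigma\le\tau,\ R_\tau\le\delta\lambda)\le\frac12\P(\sigma\le\tau)$. Hence
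\[
\P\big(\sup_{t\le\tau}R_t>\lambda\big)\le\P(\sigma\le\tau)\le2\,\P(R_\tau>\delta\lambda).
\]
Integrate against $dF(\lambda)$ and use that $F$ is moderate.
\end{proof}

\section{Terminal value BDG in space-time}\label{sec:st}

Let $M,M'$ be continuous local martingales in $\R^d$, null at $0$, and put $\mu=\br{M}+\br{M'}$. Define matrix-valued densities by
\[
c^{ij}=\frac{d\br{M^i,M^j}}{d\mu},\qquad c'^{ij}=\frac{d\br{M'^i,M'^j}}{d\mu},\qquad \Sigma^{ij}=\frac{d\br{M'^i,M^j}}{d\mu}.
\]
Then $\tr c+\tr c'=1$.

\begin{definition}
The pair $(M,M')$ has \emph{effective dimension at least $\kappa$} if, almost surely, $\|c\|_{\rm op}\le 1/(2\kappa)$ and $\|c'\|_{\rm op}\le 1/(2\kappa)$ hold $d\mu$-almost everywhere.
\end{definition}

Nothing is assumed about the correlation $\Sigma$. For two co-adapted Brownian motions we may take $\kappa=d$. If both covariance matrices, per unit time, have their spectrum in $[\lambda_1,\lambda_2]$, we may take $\kappa=d\lambda_1/\lambda_2$.

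Let $q$ be a continuous adapted nondecreasing process, null at $0$. Apply Lemma \ref{lem:D} with $N\ge3$ to $X=(q,M)$ and $X'=(q,M')$, and to starting points with $g^0=g'^0$. Then $D^0\equiv0$, and so $D^{0i}=-D^{i0}$. For $1\le i,j\le d$ put
\[
x^i=D^i,\qquad y^i=D^{i0},\qquad Z^{ij}=D^{i0j}.
\]
The lemma gives $dx=dM'-dM$ and $dy=x\,dq$. As $y$ has finite variation, the equation for $Z$ carries no It\^o correction:
\begin{equation}\label{eq:Z}
dZ=y\otimes dM'+dM\otimes y .
\end{equation}

\begin{proposition}\label{prop:st}
Let $(M,M')$ have effective dimension at least $\kappa\geq3$. Let $y$ be any continuous adapted process and let $Z$ satisfy \eqref{eq:Z}. Then $|Z|$ is $\frac{\kappa-3}2$-repelled from zero, and
\begin{equation}\label{eq:brZ}
\tfrac23|y|^2d\mu\le d\br{Z}\le\tfrac43|y|^2d\mu .
\end{equation}
\end{proposition}

\begin{proof}
Put $\Lambda=1/(2\kappa)\le1/6$. By Cauchy--Schwarz, $\|\Sigma\|_{\rm op}\le\Lambda$. We may work at a point where $y\neq0$, and we put $e=y/|y|$. Then
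\[
d\br{Z}=|y|^2V\,d\mu,\qquad V=1+2\,e\cdot\Sigma e,
\]
which proves \eqref{eq:brZ}.

Suppose also that $Z\ne0$, and put $\zeta=Z/|Z|$, $a=\zeta^{\top}e$, $b=\zeta e$. The radial part $\zeta\cdot dZ=|y|(a\cdot dM'+b\cdot dM)$ has bracket $|y|^2U\,d\mu$, where
\[
U=a\cdot c'a+b\cdot cb+2\,a\cdot\Sigma b\le4\Lambda .
\]
The terms of $2U-V$ which contain $\Sigma$ can be collected into a single pairing. Trace duality then gives
\begin{equation}\label{eq:UV}
2U-V\le2\Lambda\big(|a|^2+|b|^2\big)+2\Lambda\,\|2a\otimes b-e\otimes e\|_1-1 .
\end{equation}
Write $a=re+ke'$ and $b=re+le''$, where $r=e\cdot\zeta e$, $k,l\ge0$, and $e',e''$ are unit vectors orthogonal to $e$. The numbers $r,k,l$ are the coefficients of $\zeta$ along the orthonormal tensors $e\otimes e$, $e\otimes e'$, $e''\otimes e$. Hence $r^2+k^2+l^2\le1$. In the bases $(e,e')$ and $(e,e'')$, the tensor $2a\otimes b-e\otimes e$ is the matrix
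\[
\begin{pmatrix}2r^2-1&2rl\\2rk&2kl\end{pmatrix}.
\]
Its determinant is $-2kl$. Its squared Euclidean norm is at most
\[
(2r^2-1)^2+4r^2(1-r^2)+4k^2l^2=1+4k^2l^2 .
\]
The squared trace norm of a $2\times2$ matrix $A$ is $|A|^2+2|\det A|$. So our matrix has trace norm at most $1+2kl\le1+k^2+l^2$. Inserting this into \eqref{eq:UV},
\[
2U-V\le2\Lambda\big(2r^2+2k^2+2l^2+1\big)-1\le6\Lambda-1 .
\]
For $\alpha=(\kappa-3)/2$ we conclude that
\[
V-(2+\alpha)U\ge1-(6+4\alpha)\Lambda=0 .
\]
By It\^o's formula, away from $Z=0$ the finite variation part of $\varphi_\alpha(|Z|)$ is a positive multiple of
\[
-|Z|^{-\alpha-2}|y|^2\big(V-(2+\alpha)U\big)\,d\mu .
\]
This includes the case $\alpha=0$. Thus $\varphi_\alpha(|Z|)$ is a local supermartingale there. It is bounded while $\varepsilon\le|Z|\le\ell$, which proves the claim.
\end{proof}

\begin{theorem}\label{thm:st}
Let $(M,M')$ have effective dimension at least $\kappa>3$, and let $q$ be as above. Let $Z^{ij}$ be the coordinate of $S_3(q,M)^{-1}S_3(q,M')$ at the word $i0j$. Then for every moderate $F$, every $p>2$ and every finite stopping time $\tau$,
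\begin{align*}
\E F\big(|Z_\tau|\big)&\asymp\E F\big(\|S_2(Z)\|_{p\text{-var};[0,\tau]}\big)\\
&\asymp\E F\bigg(\Big(\int_0^\tau\Big|\int_0^t(M'_s-M_s)\,dq_s\Big|^2d\mu_t\Big)^{1/2}\bigg).
\end{align*}
The constants depend only on $F,p,d,\kappa$.
\end{theorem}

\begin{proof}
Here $Z$ is a continuous local martingale null at $0$, and $y_t=\int_0^t(M'-M)\,dq$. Proposition \ref{prop:st} and Lemma \ref{lem:rep}(ii) give $\E F(|Z_\tau|)\asymp\E F(\sup_{t\le\tau}|Z_t|)$. Now apply Theorem \ref{thm:FV} to $Z$ and use \eqref{eq:brZ}.
\end{proof}

\section{Terminal value BDG on the step-3 group}

We now work without the time letter. Throughout this section $M,M'$ are continuous local martingales in $\R^d$, null at $0$, with
\begin{equation}\label{eq:iso}
\br{M^i,M^j}=\br{M'^i,M'^j}=\delta_{ij}\,q
\end{equation}
for some continuous nondecreasing process $q$. Co-adapted Brownian motions correspond to $q_t=t$. Let $D$ be as in Lemma \ref{lem:D}, with $X=M$, $X'=M'$, $N\ge3$ and arbitrary $g,g'$. We keep only the words without repeated letters:
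\[
x^i=D^i,\qquad a^{ij}=D^{ij}\,\mathbf 1_{\{i\ne j\}},\qquad z^{ijk}=D^{ijk}\,\mathbf 1_{\{i,j,k\text{ distinct}\}} .
\]
Unlike $Z$ above, $a$ and $z$ have drifts, which a coupling can steer. The drift of $a$ is what Kendall exploits in \cite{K}. We shall see that steering one level always injects more noise into the other levels than it gains.

Put
\[
n_1=|x|^2,\qquad n_2=|a|^2,\qquad n_3=|z|^2,\qquad \xi=\frac{d\br{x}}{dq}.
\]

\begin{lemma}\label{lem:n}
We have $dn_k=\beta_k\,dq+dL_k$ for $k=1,2,3$, where
\[
\beta_1=\xi,\qquad \beta_2\ge(2d-6)n_1-2\sqrt{n_2\xi},\qquad\beta_3\ge(2d-8)n_2-2\sqrt{n_1n_3\xi},
\]
and the $L_k$ are continuous local martingales with $d\br{L_k}\le16\,n_kn_{k-1}\,dq$. Here $n_0=1$.
\end{lemma}

\begin{proof}
Let $J^{ij}=d\br{M^i,M'^j}/dq$, and let $J_\circ$ be the matrix $J$ with its diagonal set to zero. Then $\|J\|_{\rm op}\le1$, so $\|J_\circ\|_{\rm op}\le2$ and $|J|^2\le d$. Moreover
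\begin{equation}\label{eq:J}
|J_\circ|^2\le|I-J|^2=d-2\tr J+|J|^2\le2d-2\tr J=\xi .
\end{equation}
Convert Lemma \ref{lem:D}(i) to It\^o form. For distinct $i,j,k$ the brackets \eqref{eq:iso} contribute nothing, and we obtain
\begin{align*}
da^{ij}&=x^i\,dM'^j-x^j\,dM^i-J^{ij}\,dq,\\
dz^{ijk}&=a^{ij}\,dM'^k-a^{jk}\,dM^i-x^jJ^{ik}\,dq .
\end{align*}
By \eqref{eq:J}, the drifts of $a$ and $z$ have norms at most $\sqrt\xi$ and $\sqrt{n_1\xi}$. The brackets satisfy
\begin{align*}
d\br{a}/dq&=2(d-1)n_1-2\,x\cdot J_\circ x\ \ge\ (2d-6)n_1,\\
d\br{z}/dq&=2(d-2)n_2-2\sum_{i,j,k}a^{ij}a^{jk}J_\circ^{ik}\ \ge\ (2d-8)n_2 .
\end{align*}
In the second line we used that $a$ has zero diagonal and that the matrix square of $a$ has trace norm at most $|a|^2$. It\^o's formula now gives the bounds on the $\beta_k$.

Finally, each $dL_k$ has the form $2(v'\cdot dM'-v\cdot dM)$ with $|v|,|v'|\le\sqrt{n_kn_{k-1}}$, by Cauchy--Schwarz. Hence $d\br{L_k}\le4(|v|+|v'|)^2dq\le16\,n_kn_{k-1}\,dq$.
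\end{proof}

We combine the three levels into a homogeneous gauge of the type used in \cite{HS}. Put $\rho=0$ if $n_1=n_2=n_3=0$. Otherwise let $\rho$ be the unique positive solution of
\[
\frac{n_1}{\rho^2}+\frac{n_2}{\rho^4}+\frac{n_3}{\rho^6}=1 .
\]
By the implicit function theorem, $\rho$ is a smooth function of $(x,a,z)\neq0$. Also
\begin{equation}\label{eq:rho}
\max_kn_k^{1/(2k)}\le\rho\le\sqrt3\,\max_kn_k^{1/(2k)} .
\end{equation}

\begin{proposition}\label{prop:sig}
If $d\geq21$, then $\rho$ is $\frac{2d-41}8$-repelled from zero.
\end{proposition}

\begin{proof}
We work on a stochastic interval on which $\rho>0$. Put $u=\log\rho$ and
\[
p_k=n_k\rho^{-2k},\qquad p_0=1,\qquad s=p_1+p_2,\qquad K=p_1+2p_2+3p_3 .
\]
Since $p_1+p_2+p_3=1$, we have $K=1+p_2+2p_3$. Apply It\^o's formula to the constant $\sum_{k=1}^3n_ke^{-2ku}$. This gives
\begin{equation}\label{eq:u}
2K\,du=\sum_{k=1}^3\rho^{-2k}dn_k+\sum_{k=1}^3\Big(2k^2p_k\,d\br{u}-2k\rho^{-2k}d\br{n_k,u}\Big).
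\end{equation}
All rates below are densities with respect to $\rho^{-2}dq$. Let $b$ be the rate of the finite variation part of $u$, and let $v^2$, with $v\ge0$, be the rate of $\br{u}$.

\emph{The martingale part.} By Lemma \ref{lem:n}, the bracket of $\rho^{-2k}dL_k$ has rate at most $16\,p_kp_{k-1}$. By \eqref{eq:u} and Cauchy--Schwarz,
\[
Kv\le2\big(\sqrt{p_1}\,(1+\sqrt{p_2})+\sqrt{p_2}\sqrt{p_3}\big)\le2\sqrt s\,\big((1+\sqrt{p_2})^2+p_3\big)^{1/2}.
\]
As $(1+\sqrt{p_2})^2+p_3\le2+2p_2+p_3\le2K$, we get
\begin{equation}\label{eq:v}
Kv^2\le8s .
\end{equation}

\emph{The first sum in \eqref{eq:u}.} By Lemma \ref{lem:n}, its finite variation part has rate at least
\[
\xi-2\sqrt\xi\,\big(\sqrt{p_2}+\sqrt{p_1p_3}\big)+(2d-8)s .
\]
The first two terms add up to at least $-(\sqrt{p_2}+\sqrt{p_1p_3})^2\ge-s(1+p_3)\ge-2s$. So the rate is at least $(2d-10)s$.

\emph{The second sum in \eqref{eq:u}.} Its $k$-th term has rate at least
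\[
2k^2p_kv^2-8k\sqrt{p_kp_{k-1}}\;v .
\]
For $k=2,3$, completing the square bounds this below by $-8p_{k-1}$. These two terms therefore contribute at least $-8s$. For $k=1$ we use \eqref{eq:v} and $K\ge1$, and obtain the lower bound $-8\sqrt{p_1}\,v\ge-16\sqrt2\,s\ge-23s$.

Altogether $2Kb\ge(2d-41)s$. With $\alpha=(2d-41)/8>0$, inequality \eqref{eq:v} gives $b\ge\alpha v^2/2$. The finite variation part of $\rho^{-\alpha}=e^{-\alpha u}$ has rate $-\alpha\rho^{-\alpha}(b-\alpha v^2/2)\le0$. Thus $\rho^{-\alpha}$ is a local supermartingale, and it is bounded while $\varepsilon\le\rho\le\ell$.
\end{proof}

\begin{theorem}\label{thm:sig}
Let $d\geq21$ and let $M,M'$ satisfy \eqref{eq:iso}. For every moderate $F$ and every $p>2$ there is a constant $C=C(F,p,d)$ such that, for all finite stopping times $\tau$,
\begin{multline*}
\E F\big(\|S_2(M'-M)\|_{p\text{-var};[0,\tau]}\big)+\E F\Big(\sup_{t\le\tau}\dist_2\big(S_2(M)_t,S_2(M')_t\big)\Big)\\
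\le C\,\E F\Big(\dist_3\big(S_3(M)_\tau,S_3(M')_\tau\big)\Big).
\end{multline*}
Moreover, almost surely and for all $t$, $S_3(M)_t=S_3(M')_t$ implies $M=M'$ on $[0,t]$.
\end{theorem}

\begin{proof}
Take $g=g'=1$, so that $x=M'-M$. Since $D^{ii}=(x^i)^2/2$, the bounds \eqref{eq:cc} and \eqref{eq:rho} give
\[
|x_t|+\dist_2\big(S_2(M)_t,S_2(M')_t\big)\le C\rho_t\le C'\dist_3\big(S_3(M)_t,S_3(M')_t\big).
\]
By Theorem \ref{thm:FV} applied to $x$, the left side of the claimed inequality is at most $C\,\E F(\sup_{t\le\tau}\rho_t)$. By Proposition \ref{prop:sig} and Lemma \ref{lem:rep}(ii), this is at most $C\,\E F(\rho_\tau)$. The last assertion follows from Lemma \ref{lem:rep}(i).
\end{proof}

\begin{remark}
The step $3$ cannot be lowered. Run two Brownian motions independently until time $1$, and then use Kendall's coupling \cite{K}. At the coupling time the step-$2$ lifts agree, although the paths do not.
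\end{remark}

\section{Couplings}

From now on $B,B'$ are co-adapted $d$-dimensional Brownian motions, null at $0$, and $\hat B_t=(t,B_t)$. Kendall's conjecture concerns the processes $gS_N(\hat B)$ and $g'S_N(\hat B')$ in $G^N(\R^{1+d})$. Their coordinates are all the iterated path and time integrals of order at most $N$. The shuffle relations are built into the group, so the only remaining compatibility condition is that the clocks agree: $g^0=g'^0$.

\subsection{Dimension three and higher}

\begin{theorem}\label{thm:no}
Let $B,B'$ be any co-adapted Brownian motions in $\R^d$.

(i) Let $d\ge3$. Consider the diffusion $(\beta,I,Q)$ in $\R^d\times\R^d\times{\rm Sym}(d)$ given by
\[
d\beta=dB,\qquad dI=\beta\,dt,\qquad dQ=\beta\otimes\beta\,dt,
\]
and a copy $(\beta',I',Q')$ driven by $B'$. If they start at distinct points, then almost surely they never meet.

(ii) Let $d\ge3$, $N\ge3$ and $g\ne g'$ in $G^N(\R^{1+d})$. Then almost surely $gS_N(\hat B)_t\ne g'S_N(\hat B')_t$ for all $t$.

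(iii) Let $d\ge21$, $N\ge3$ and $g\ne g'$ in $G^N(\R^d)$. Then almost surely $gS_N(B)_t\ne g'S_N(B')_t$ for all $t$.
\end{theorem}

\begin{proof}
(i) Put $x=\beta'-\beta$, $y=I'-I$ and
\[
Z=y\otimes\beta'+\beta\otimes y-(Q'-Q).
\]
Since $x\otimes\beta'+\beta\otimes x=\beta'\otimes\beta'-\beta\otimes\beta$, the process $Z$ satisfies \eqref{eq:Z} with $M=B$ and $M'=B'$. Proposition \ref{prop:st} applies with $\kappa=d$. Outside a null set we may argue as follows. If the copies meet at a time $t>0$, then $Z_t=0$, and so $Z\equiv0$ on $[0,t]$ by Lemma \ref{lem:rep}(i). Then $\br{Z}_t=0$. By \eqref{eq:brZ}, $y\equiv0$ on $[0,t]$, and hence $x\equiv0$ on $[0,t]$. At time $0$ we thus have $x_0=0$, $y_0=0$ and $Z_0=0$. This says that the starting points coincide.

(ii) We may assume $g^0=g'^0$. Take $x,y,Z$ as in Section \ref{sec:st}, with $q_t=t$. As in (i), $D_t=1$ for some $t>0$ forces $x\equiv0$ on $[0,t]$. So $B=B'$ on $[0,t]$, which Lemma \ref{lem:D}(ii) excludes.

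(iii) If $D_t=1$, then $\rho_t=0$. By Proposition \ref{prop:sig} and Lemma \ref{lem:rep}(i), $x\equiv0$ on $[0,t]$. Conclude again by Lemma \ref{lem:D}(ii).
\end{proof}

The theorem applies to \emph{all} distinct starting points, so no stricter reading of algebraic compatibility can rescue the conjecture.

\begin{remark}
The obstruction lies entirely in adaptedness. In (iii), say, the law of $S_N(B)_1$ has a density. By scaling and continuity of translations in $L^1$, the total variation distance between the laws of $gS_N(B)_t$ and $g'S_N(B)_t$ tends to $0$ as $t\to\infty$. Successful couplings that are not co-adapted therefore exist, see \cite{G}.
\end{remark}

The obstruction also survives on compact quotients. The Lie algebra of $G=G^3(\R^d)$ has rational structure constants, so $G$ contains a cocompact lattice $\Gamma$ by Malcev's theorem \cite[Theorem 2.12]{R}. The process $\Gamma gS_3(B)$ is a diffusion on the compact manifold $\Gamma\backslash G$. It is generated by a sum of squares of smooth vector fields satisfying H\"ormander's condition.

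\begin{corollary}\label{cor:compact}
Let $d\ge21$. Two co-adapted copies of this diffusion on $\Gamma\backslash G$, started at distinct points, almost surely never meet.
\end{corollary}

\begin{proof}
Lift the two paths to the covering space $G$. The lifts are $gS_3(B)$ and $g'S_3(B')$, where $B,B'$ are co-adapted and $g'\notin\Gamma g$. The copies meet at time $t$ only if $\gamma gS_3(B)_t=g'S_3(B')_t$ for some $\gamma\in\Gamma$. Apply Theorem \ref{thm:no}(iii) to each of the countably many $\gamma$.
\end{proof}

\subsection{Dimension one}

Let $d=1$ and $N\ge2$. As in \cite{BCK,KP}, we switch between synchronous and mirror couplings. A \emph{strategy} consists of a predictable process $H$ with values $\pm1$ and a stopping time, called its duration. It defines $B'=\int H\,dB$, which is a Brownian motion co-adapted with $B$. The strategies below depend measurably on their parameters. By the strong Markov property they can be run one after another, with parameters determined by the past.

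Let $e_0,e_1$ be the generators of the Lie algebra of $G^N(\R^{1+1})$. Let $\mathfrak h$ be the subspace of elements with no $e_0$-component. It is the smallest subspace that contains $e_1$ and is invariant under $[e_0,\cdot\,]$ and $[e_1,\cdot\,]$. If $g^0=g'^0$, then the \emph{state} $W=\log D$ stays in $\mathfrak h$, and our aim is to bring it to $0$.

Give $e_1$ weight $1$ and $e_0$ weight $2$. If $\log S$ has components $\ell_k$ of weight $k$, put $[S]=\max_k|\ell_k|^{1/k}$. Brownian scaling with Markov's inequality, and the reflection principle, give
\begin{equation}\label{eq:prob}
\P\Big(\sup_{t\le h}[S_N(\hat B)_t]>r\Big)\le\frac{C\sqrt h}{r},\qquad
\P\big(B\text{ does not hit }b\text{ by time }h\big)\le\frac{|b|}{\sqrt h}.
\end{equation}
Consider a time interval with increments $\Delta t$ and $\Delta B$, over which $\hat B$ and $\hat B'$ have lifts $S$ and $S'$. The state changes from $W$ to $W^+=\log(S^{-1}e^WS')$. Suppose that $[S]\le r\le1$ and $|W|\le1$. Then $\log S=\Delta B\,e_1+\Delta t\,e_0+O(r^3)$, with $|\Delta B|\le r$ and $\Delta t\le r^2$. If $H=-1$ throughout the interval, the Campbell--Baker--Hausdorff formula gives
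\begin{equation}\label{eq:mirror}
W^+=W-2\Delta B\,e_1+O(r^2+r|W|).
\end{equation}
If $H=1$ throughout, then $W^+={\rm Ad}(S^{-1})W$, and so
\begin{equation}\label{eq:sync}
W^+=W-\Delta B\,[e_1,W]-\Delta t\,[e_0,W]+\tfrac12(\Delta B)^2[e_1,[e_1,W]]+O(r^3|W|).
\end{equation}

\begin{definition}
A vector $v\in\mathfrak h$ is \emph{attainable} if there are $\delta,\eta_0\in(0,1)$ with the following property. For all $\eta\le\eta_0$, every initial state with $|W|\le\eta$ and every $s\in[-\eta,\eta]$, there is a strategy of duration at most $\eta^\delta$ whose final state $W^+$ satisfies
\[
\P\big(|W^+-W-sv|>\eta^{1+\delta}\big)\le\eta^\delta .
\]
We refer to this strategy as \emph{adding $sv$ at level $\eta$}.
\end{definition}

\begin{lemma}\label{lem:att}
Every $v\in\mathfrak h$ is attainable.
\end{lemma}

\begin{proof}
We are free to decrease $\delta$ and $\eta_0$. It therefore suffices to obtain a duration and a failure probability $O(\eta^\theta)$, and an error $O(\eta^{1+\theta})$, for some $\theta>0$. A composite strategy is abandoned as soon as one of its steps fails. Performing two additions in turn, at level $C\eta$, shows that the attainable vectors form a linear subspace. We show that it contains $e_1$ and is invariant under $[e_1,\cdot\,]$ and $[e_0,\cdot\,]$.

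\emph{Step 1: $e_1$ is attainable.} Use $H=-1$ until $\Delta B=-s/2$, but for a time at most $\eta^{3/2}$. By \eqref{eq:prob}, with probability $1-O(\eta^{1/12})$ this value is reached and $[S]\le\eta^{2/3}$. Then \eqref{eq:mirror} gives $W^+=W+se_1+O(\eta^{4/3})$.

\emph{Step 2: if $v$ is attainable, so is $[e_1,v]$.} Let $\delta$ be an exponent for $v$, and put
\[
\gamma=\delta/4,\qquad A=\eta^{1-\gamma}.
\]
Then $A^{1+\delta}\le\eta^{1+2\gamma}$. So additions at level $O(A)$ have error $O(\eta^{1+2\gamma})$, and their duration and failure probability are $O(\eta^{\gamma})$.

First add $Av$ at level $A$. On success the state is
\[
W_1=W+Av+O(\eta^{1+2\gamma})=Av+O(\eta).
\]
Next use $H=1$ until $\Delta B=-s/A$, but for a time at most $\eta^{3\gamma/2}$. We have $|s/A|\le\eta^\gamma$. By \eqref{eq:prob}, with probability $1-O(\eta^{\gamma/12})$ this value is reached and $[S]\le r=\eta^{2\gamma/3}$. By \eqref{eq:sync} the state becomes
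\[
W_1+\frac sA[e_1,W_1]+O(r^2A)=W_1+s[e_1,v]+O(\eta^{1+\gamma/3}).
\]
Finally add $-Av$ at level $CA$. The result is $W+s[e_1,v]+O(\eta^{1+\gamma/3})$.

\emph{Step 3: if $v$ is attainable, so is $[e_0,v]$.} By Step 2, the vectors $v_1=[e_1,v]$ and $v_2=[e_1,v_1]$ are attainable. Let $\delta$ be a common exponent for $v,v_1,v_2$, and define $\gamma$ and $A$ as before. Choose $\epsilon=\pm1$ with $\epsilon s\le0$, and add $\epsilon Av$. On success the state is
\[
W_1=W+\epsilon Av+O(\eta^{1+2\gamma})=\epsilon Av+O(\eta).
\]
Next use $H=1$ for the time $\Delta t=|s|/A\le\eta^\gamma$. With probability $1-O(\eta^{\gamma/10})$ we have $[S]\le r=\eta^{2\gamma/5}$. By \eqref{eq:sync} the state becomes
\[
W_1+s[e_0,v]-\epsilon A\,\Delta B\,v_1+\tfrac12\epsilon A(\Delta B)^2v_2+O(r\eta+r^3A),
\]
and the error here is $O(\eta^{1+\gamma/5})$. The coefficients of $v_1$ and $v_2$ are now known and are at most $A$ in modulus. Remove these two terms, and the term $\epsilon Av$, by three additions at level $CA$. The result is $W+s[e_0,v]+O(\eta^{1+\gamma/5})$.
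\end{proof}

\begin{theorem}\label{thm:one}
Let $d=1$, $N\ge2$, and let $g,g'\in G^N(\R^{1+1})$ satisfy $g^0=g'^0$. There are co-adapted Brownian motions $B,B'$ and an almost surely finite stopping time $T$ such that
\[
gS_N(\hat B)_t=g'S_N(\hat B')_t\qquad\text{for all }t\geq T .
\]
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:att} to a basis of $\mathfrak h$, and remove the coordinates of the initial state one at a time. We obtain $\delta,\eta_0>0$ with the following property. If $|W|\le\eta\le\eta_0$, then some strategy of duration at most $\eta^\delta$ achieves $|W^+|\le\eta^{1+\delta}$ with probability at least $1-\eta^\delta$. Call this a round at level $\eta$.

Fix $\eta\le\eta_0$ so small that the numbers $\eta_n=\eta^{(1+\delta)^n}$ satisfy $\sum_{n\ge0}\eta_n^\delta\le1/2$. Starting from $|W|\le\eta$, play rounds at the levels $\eta_0':=\eta,\eta_1,\eta_2,\dots$, and stop at the end of the first round that fails. This attempt lasts for a time at most $1/2$. With probability at least $1/2$ no round fails. In that case the ends of the rounds increase to a stopping time at which $W=0$, since $W$ is continuous.

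Now let $W\in\mathfrak h$ be arbitrary. The dilation which multiplies the component of weight $k$ by $L^{-k}$ is an automorphism of the Lie algebra. It corresponds to replacing $B_t$ and $B'_t$ by $L^{-1}B_{L^2t}$ and $L^{-1}B'_{L^2t}$. Choose $L$ so large that the dilated state has norm at most $\eta$, and make the above attempt on this scale. It lasts for a time at most $L^2/2$ and succeeds with probability at least $1/2$. After a failure, choose a new $L$ and try again. Almost surely some attempt succeeds, at a finite time $T$. Take $H=1$ from then on.
\end{proof}

\end{document}
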